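# Supercritical regions of the Perona–Malik equation: extinction without symmetry and the sharp radial speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi and Gobbino proved that a nonempty subcritical region of a radial classical solution of the Perona–Malik equation invades the whole domain in finite time. We prove finite-time invasion without symmetry. In dimensions 2, 3 and 4, every classical solution of the Neumann problem in a smooth convex domain or a box is subcritical everywhere for $t>C_n(\operatorname{osc}u_0)^2$, with $C_2=3/2$. The monotone object is the set of subcritical *levels* of the solution. This set cannot shrink when $n\le5$, and the local form of this statement fails for every $n\ge6$. For radial solutions we also determine the optimal expansion speed in every dimension.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$. We study

$$u_t=\operatorname{div}\Phi(\nabla u),\qquad \Phi(p)=f(|p|)\frac{p}{|p|}.\tag{1}$$

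As in [3], where $f$ is called $\varphi'$, the function $f\in C^\infty(\mathbb R)$ is odd and satisfies

$$f'>0\text{ on }[0,1),\qquad f'<0\text{ on }(1,\infty),\qquad f''(1)<0 .$$

Put

$$a=f(1),\qquad b=-f''(1),\qquad \beta=b-\frac{(n-1)a}{4},\qquad \kappa=4\sqrt{(n-1)ab}.$$

The Perona–Malik equation [11] is the case $f(s)=s/(1+s^2)$. There

$$a=b=\tfrac12,\qquad \beta=\frac{5-n}{8},\qquad \kappa=2\sqrt{n-1}.$$

We write $w=|\nabla u|$. A point is *subcritical* if $w<1$ and *supercritical* if $w>1$. At supercritical points, (1) diffuses backward in the direction of $\nabla u$.

A *classical solution* on $X\times[0,T)$ is a function $u\in C^1(X\times[0,T))$ such that, for $0<t<T$, the flux $\Phi(\nabla u(\cdot,t))$ belongs to $C^1(X)$ and (1) holds pointwise. This class contains all $C^{2,1}$ solutions. It also contains the radial $C^1$ solutions in an annulus considered in [3], because for them $(f(u_r))_r=u_t-(n-1)f(u_r)/r$ is continuous.

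### 1.2 Previous results

Kawohl and Kutev [6] obtained global classical solutions for subcritical data. Ghisi and Gobbino constructed classical solutions with a supercritical region, locally in time in dimension one [5] and globally in time in an annulus [4]. In [3] they proved that subcritical regions do not shrink in dimension one, and they obtained the following results, stated for $n=2$.

- **Radial invasion** [3, Theorem 2.2]. For a radial solution in $r_1<|x|<r_2$, the subcritical region expands with speed at least $\sqrt{2ab}/r_2$. If it is nonempty, it fills the annulus after time $r_2(r_2-r_1)/\sqrt{2ab}$. A formal computation in [3, §2.2] suggests the larger speed $2\sqrt{ab}/r$.
- **Nonexistence** [3, Theorem 2.3]. There is no global radial solution if the initial slope between two subcritical radii exceeds $1+r_2(r_2-r_1)r_1^{-2}\sqrt{a/(2b)}$.
- **Failure without symmetry** [3, Theorem 2.4]. There are nonradial data for which the supercritical region of any $C^2$ solution expands locally.

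To my knowledge these remain the best results on the question; see also the recent account in [2, §1.2]. In particular, I know of no invasion theorem for nonradial solutions.

### 1.3 New results

We work in two settings.

**(N)** $X$ is a flat torus, a closed box, or the closure of a bounded convex domain with $C^\infty$ boundary. In the last two cases $u$ satisfies the homogeneous Neumann condition. We put $J=\mathbb R$.

**(L)** $X\subset\mathbb R^n$ is any open set, and no boundary condition is imposed. $J$ is an open interval of levels that stay away from the boundary: the set $\{(x,t)\in X\times[0,\tau]:u(x,t)\in J'\}$ is compact for every $\tau<T$ and every compact $J'\subset J$.

For $0<s\le1$ define

$$A(s)=s^2f'(s),\qquad B(s)=-s^2f''(s)-\frac{(n-1)\,(f(s)-sf'(s))^2}{4f(s)} .$$

Then $A(1)=0$ and $B(1)=\beta$.

**Theorem 1 (invasion without symmetry).** *Assume $\beta>0$. Choose $\sigma\in(0,1)$ with $B_\sigma:=\min_{[\sigma,1]}B>0$, and put $c_\sigma=(1-\sigma)B_\sigma$. Let $u$ be a classical solution in setting (N), and set*

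$$m=\min u(\cdot,0),\qquad M=\max u(\cdot,0),\qquad d=\min\{u-m,\,M-u\}.$$

*Then, for $0<t<T$,*

$$|\nabla u|\le\sigma+(1-\sigma)\frac{d}{\sqrt{c_\sigma t}}\qquad\text{wherever }d<\sqrt{c_\sigma t}.\tag{2}$$

*In particular, $|\nabla u(\cdot,t)|<1$ on all of $X$ whenever $(M-m)^2/(4c_\sigma)<t<T$.*

*For the Perona–Malik equation this holds whenever $C_n(M-m)^2<t<T$, where $C_2=3/2$, $C_3=2$ and $C_4=4$.*

Thus a classical solution either ceases to exist or becomes subcritical within a time independent of the domain and of the initial gradient. The quadratic dependence on $M-m$ is optimal among bounds of this kind. To see this, regard a solution from [5] as a solution in a box and apply the scaling $u\mapsto\theta u(x/\theta,t/\theta^2)$.

The next theorem gives a monotonicity property that survives without symmetry. Define the set of *subcritical levels*

$$\mathcal S(t)=\{\lambda\in J:\ |\nabla u(x,t)|<1\text{ for all }x\text{ with }u(x,t)=\lambda\}.$$

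**Theorem 2 (subcritical levels).** *Let $u$ be a classical solution in setting (N) or (L).*

*(i) If $\beta\ge0$, then $\mathcal S(s)\subset\mathcal S(t)$ for $0\le s\le t<T$.*

*(ii) If $\beta>0$, there are $\delta_0,c,\gamma>0$, depending only on $f$ and $n$, with the following property. Suppose that $0<\delta\le\delta_0$, $\ell>0$, $[\lambda_0-\ell,\lambda_0+\ell]\subset J$, and $|\nabla u(x,0)|\le1-\delta$ whenever $|u(x,0)-\lambda_0|\le\ell$. Then*

$$\mathcal S(t)\supset\Big\{\lambda\in J:\ |\lambda-\lambda_0|<\ell\,(1+c\delta t/\ell^2)^\gamma\Big\}\qquad(0\le t<T).$$

For radial solutions there is no restriction on $\beta$.

**Theorem 3 (radial speed).** *Let $u$ be a radial classical solution in $r_1<|x|<r_2$, where $0\le r_1<r_2\le\infty$. If $|u_r(r_0,0)|<1$, then $|u_r(r,t)|<1$ at every point of $(r_1,r_2)\times[0,T)$ with*

$$|r^2-r_0^2|\le\kappa t .$$

*In particular, the solution is subcritical everywhere once $t\ge(r_2^2-r_1^2)/\kappa$.*

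The speed is $\kappa/(2r)=2\sqrt{(n-1)ab}/r$, which for $n=2$ is the value suggested formally in [3]. The invasion time of [3] is reduced by the factor $2\sqrt2\,r_2/(r_1+r_2)$. For the planar Perona–Malik equation the speed equals the curvature $1/r$. Section 5 also improves the nonexistence theorem of [3].

**Theorem 4 (sharpness).** *There is $\mu>1$, depending only on $f$ and $n$, such that the following hold.*

*(a) Let $0<r_1<\rho<r_2\le\mu r_1$ and $R_\pm(t)=\sqrt{\rho^2\pm\kappa t}$. There are radial $C^3$ solutions $u_\pm$ in the annulus, defined as long as $R_\pm(t)\in(r_1,r_2)$, whose subcritical regions are exactly $\{r<R_+(t)\}$ and $\{r>R_-(t)\}$ respectively. Hence the speed in Theorem 3 is attained in both directions, and in these annuli the time $(r_2^2-r_1^2)/\kappa$ cannot be lowered.*

*(b) In setting (L), the conclusion of Theorem 2(i) fails whenever $\beta<0$, and that of Theorem 2(ii) fails whenever $\beta=0$.*

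For the Perona–Malik equation, then, subcritical levels spread when $n\le4$. They persist but need not spread when $n=5$, and they can be lost when $n\ge6$.

**Method.** Bounding $|\nabla u|$ by a function of $u$ is a classical idea for elliptic and forward parabolic equations; see [10] and [8, §8]. Gradient bounds in terms of oscillation and elapsed time, for parabolic equations, appear in [1]. Here parabolicity is lost at $w=1$, so a barrier must never touch at such a point. From [3] we take the observation that $f(w)$ has zero derivative there. The new ingredients are the level-set inequality (8), which produces the constant $\beta$, and a modification of the barrier that prevents critical contact with no loss in the constants.

**Regularity.** We use standard regularity for uniformly parabolic equations [7, 9] in the following form. A $C^1$ weak solution of (1) is $C^\infty$ near every interior point with $0<t<T$ and $w<1$. The same holds up to a smooth boundary carrying the Neumann condition. A radial solution is also $C^\infty$ near points with $r>0$, $0<t<T$ and $w>1$, as one sees by reversing time in the radial equation.

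In a box, even reflection across the faces gives a periodic $C^1$ weak solution. We may therefore treat subcritical boundary points of a box as interior points.

## 2. Contact points

Fix $N\ge1$ and a smooth function $\chi:\mathbb R\to[1,N]$ with $\chi=1$ on $(-\infty,\frac14]$ and $\chi=N$ on $[\frac12,\infty)$. For $0<\varepsilon<1$ and $z>0$ set

$$P_\varepsilon(z)=\frac\varepsilon z+\chi\Big(\frac{\log z}{\log\varepsilon}\Big),\qquad Q_\varepsilon(z)=\frac{d}{dz}\big[f'(1-z)P_\varepsilon(z)\big],\qquad \Theta_\varepsilon(z)=\int_0^z\frac{ds}{P_\varepsilon(s)}.$$

Put $\Theta_\varepsilon(z)=0$ for $z\le0$. The function $\Theta_\varepsilon$ restricts to a smooth increasing diffeomorphism of $(0,\infty)$. We have $P_\varepsilon\ge\max\{1,\varepsilon/z\}$, and $P_\varepsilon\to1$ pointwise as $\varepsilon\to0$. Hence

$$0\le\Theta_\varepsilon(z)\le\frac{z^2}{2\varepsilon},\qquad \Theta_\varepsilon(z)\to z_+\ \text{ uniformly on }(-\infty,1].\tag{3}$$

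**Lemma 5.** *Let $\varepsilon_j\to0$ and $z_j\in(0,1]$. Write $P_j=P_{\varepsilon_j}(z_j)$ and $Q_j=Q_{\varepsilon_j}(z_j)$. Suppose $z_j\to z_*$ and $P_j\to P_*\in[1,\infty]$.*

*(A) If $z_*>0$, then $P_*=1$ and $Q_j\to-f''(1-z_*)$.*

*(B) If $z_*=0$, then $f'(1-z_j)P_j\to0$ and $\liminf Q_j\ge b\min\{P_*,N\}$.*

*Proof.* Part (A) holds because $P_\varepsilon(z)=1+\varepsilon/z$ for $z\ge\varepsilon^{1/4}$.

For (B), write $f'(1-z)=z\,g(z)$, where $g$ is smooth and $g(0)=b$. We have $z_jP_j\le\varepsilon_j+Nz_j\to0$, which gives the first claim. Next,

$$Q_\varepsilon=g\,(zP_\varepsilon)'+g'\,zP_\varepsilon,\qquad (zP_\varepsilon)'=\chi+\frac{\chi'}{\log\varepsilon},$$

where $\chi$ and $\chi'$ are evaluated at $\log z/\log\varepsilon$. If $z\le\sqrt\varepsilon$, then $\chi=N$. If $z\ge\sqrt\varepsilon$, then $\chi\ge P_\varepsilon-\sqrt\varepsilon$. Since $\chi'$ is bounded, the second claim follows. ∎

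**Lemma 6.** *Let $u$ be a classical solution, with $X$ open or as in (N). Let $0<\tau<T$, and let $\zeta\in C^1(X\times[0,\tau])$ satisfy:*

1. *$K=\{\zeta\ge0\}$ is compact, and $\zeta<1$;*
2. *$w<1-\zeta$ on $K\cap\{t=0\}$;*
3. *at each $(x,t)$ with $\zeta=0$ and $w\ge1$, there is a $C^1$ curve $\Gamma:(-s_0,s_0)\to X$ with $\Gamma(0)=x$ and $\frac d{ds}\zeta(\Gamma(s),t)|_{s=0}\ne0$.*

*Suppose that $w>1-\zeta$ at some point where $\zeta>0$. Then for every small $\varepsilon$ there is a point $(x_\varepsilon,t_\varepsilon)\in K$, with $t_\varepsilon>0$ and $0<w(x_\varepsilon,t_\varepsilon)<1$, such that*

$$G:=\Theta_\varepsilon(1-w)-\zeta\ge0\ \text{ on }X\times[0,t_\varepsilon],\qquad G(x_\varepsilon,t_\varepsilon)=0.$$

*Proof.* Outside $K$ we have $G>0$. By (3), for small $\varepsilon$ we have $G>0$ on $K\cap\{t=0\}$, and $G<0$ somewhere. Choose $(x_\varepsilon,t_\varepsilon)$ with least time in the compact set $\{G\le0\}$. Then $t_\varepsilon>0$, and the assertions about $G$ follow by continuity.

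Suppose $w\ge1$ at this point. Then $\zeta=0$ there, so condition 3 supplies a curve $\Gamma$. We claim that along $\Gamma$, at time $t_\varepsilon$,

$$\Theta_\varepsilon(1-w)=o(|s|).\tag{4}$$

This is clear if $w(x_\varepsilon,t_\varepsilon)>1$. If $w(x_\varepsilon,t_\varepsilon)=1$, then $f(w)=|\Phi(\nabla u)|$ is $C^1$ along $\Gamma$ near $s=0$ and has a maximum at $s=0$. Thus $a-f(w)=o(|s|)$. For $w$ near $1$ we have $a-f(w)\ge\frac b4(1-w)^2$, so (4) follows from (3).

By (4), $G$ has nonzero derivative along $\Gamma$ at $s=0$. It therefore takes negative values at time $t_\varepsilon$, which is impossible. Hence $w(x_\varepsilon,t_\varepsilon)<1$.

Finally, at $(x_\varepsilon,t_\varepsilon)$ we have $1-w=\zeta+o(1)$ as $\varepsilon\to0$, by (3). Since $\max_K\zeta<1$, it follows that $w>0$ there for small $\varepsilon$. ∎

We call $(x_\varepsilon,t_\varepsilon)$ a *contact point*. We shall use Lemma 6 with $\zeta=Z(y,t)$, where $Z$ is smooth and $y$ is either $u(x,t)$ or $|x|$. Near a contact point $Z>0$, so

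$$\psi(y,t)=1-\Theta_\varepsilon^{-1}(Z(y,t))$$

is smooth. We have $w\le\psi$ nearby for $t\le t_\varepsilon$, with equality at the contact point.

At that point, write $P=P_\varepsilon(1-w)$ and $Q=Q_\varepsilon(1-w)$, and evaluate $f,f',f''$ at $w$. The chain rule gives

$$\psi_t=-PZ_t,\qquad \psi_y=-PZ_y,\qquad f'\psi_{yy}+f''\psi_y^2=-P\,(f'Z_{yy}+QZ_y^2).\tag{5}$$

Along a sequence $\varepsilon_j\to0$, the contact points converge to a point of $K$, and $P\to P_*\in[1,\infty]$. By (3), $1-w$ converges to the value $z_*\in[0,1)$ of $Z$ at the limit point. Lemma 5 applies along this sequence.

## 3. A comparison principle on level sets

**Lemma 7.** *Let $u$ be a smooth solution near a point where $0<w<1$. Let $\psi(\lambda,t)$ be smooth, and suppose that $E=\psi(u,t)-w$ satisfies, at that point,*

$$E=0,\qquad\nabla E=0,\qquad D^2E\ge0,\qquad E_t\le0.\tag{6}$$

*Put $\nu=\nabla u/w$ and $H=\operatorname{div}\nu$. Then, at that point,*

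$$u_t=wf'\psi_\lambda+fH,\tag{7}$$

$$\psi_t\le w^2\big(f'\psi_{\lambda\lambda}+f''\psi_\lambda^2\big)-(f-wf')H\psi_\lambda-\frac{fH^2}{n-1}.\tag{8}$$

*Proof.* Write $\partial_\nu=\nu\cdot\nabla$ and $\Pi=I-\nu\otimes\nu$. Near the point,

$$u_t=\partial_\nu f(w)+f(w)H,\qquad w_t=\partial_\nu u_t=\partial_\nu\partial_\nu f(w)+H\,\partial_\nu f(w)+f(w)\,\partial_\nu H .$$

Also $\partial_\nu w=w\psi_\lambda-\partial_\nu E$ nearby. Differentiating once more and using (6), we obtain at the point

$$\partial_\nu w=w\psi_\lambda,\qquad \partial_\nu\partial_\nu w\le w^2\psi_{\lambda\lambda}+w\psi_\lambda^2 .$$

In particular (7) holds.

Next, $D\nu=\Pi D^2u/w$ and $\partial_\nu\nu=\Pi\nabla w/w$. Therefore

$$\partial_\nu H=\operatorname{div}(\partial_\nu\nu)-\operatorname{tr}\big((D\nu)^2\big)=\operatorname{div}\Big(\frac{\Pi\nabla w}{w}\Big)-\frac{|\Pi D^2u\,\Pi|^2}{w^2}.$$

Since $\Pi\nabla u=0$, we have $\Pi\nabla w=-\Pi\nabla E$ identically. At the point, the divergence term thus equals $-\operatorname{tr}(\Pi D^2E)/w\le0$. The symmetric matrix $\Pi D^2u\,\Pi/w$ has trace $H$ and rank at most $n-1$. Hence $\partial_\nu H\le-H^2/(n-1)$.

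As $f(w)>0$ and $f'(w)>0$, these estimates give

$$w_t\le f''w^2\psi_\lambda^2+f'\big(w^2\psi_{\lambda\lambda}+w\psi_\lambda^2\big)+wf'H\psi_\lambda-\frac{fH^2}{n-1}.$$

Finally, $E_t\le0$ means $\psi_t\le w_t-\psi_\lambda u_t$. Substituting (7) gives (8). ∎

**Proposition 8.** *Assume $\beta\ge0$. Let $u$ be a classical solution in setting (N) or (L), let $0<\tau<T$, and let $Z\in C^\infty(\mathbb R\times[0,\tau])$. Evaluate $Z$ and its derivatives at $(u(x,t),t)$. Suppose that $K=\{(x,t)\in X\times[0,\tau]:Z\ge0\}$ is compact, and that on $K$:*

- *$Z<1$, and $Z_\lambda\ne0$ wherever $Z=0$;*
- *$w<1-Z$ at $t=0$;*
- *the following strict inequality holds:*

$$Z_t<A(1-Z)\,Z_{\lambda\lambda}+B(1-Z)\,Z_\lambda^2.\tag{9}$$

*Then $w\le1-Z$ wherever $Z>0$.*

*Proof.* Suppose not. Let $C_0=\max_K|u_t|$. By compactness we can fix $N\ge1$ such that

$$Z_t<bNZ_\lambda^2-C_0|Z_\lambda|\qquad\text{on }K\cap\{Z=0\}.\tag{10}$$

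*Step 1: contact points exist.* We apply Lemma 6 with $\zeta=Z(u,t)$. For condition 3, take a curve with $\Gamma'(0)=\nabla u$. The derivative of $\zeta$ along it is $Z_\lambda w^2\ne0$.

Such a curve also exists at boundary points in setting (N). On a smooth boundary, $\nabla u$ is tangential and we take a curve in the boundary. In a box, $\nabla u$ is tangent to every face containing the point and we take a segment.

*Step 2: (6) holds at each contact point.* This is immediate at interior points, and follows by reflection in a box. Consider a point of a smooth convex boundary, with outer normal $\mathbf n$. Differentiating $\nabla u\cdot\mathbf n=0$ in the tangential direction $\nabla u$ gives

$$w\,\partial_{\mathbf n}w=-(D\mathbf n\,\nabla u)\cdot\nabla u\le0.$$

Hence $\partial_{\mathbf n}E=-\partial_{\mathbf n}w\ge0$. Since $E$ has a local spatial minimum, also $\partial_{\mathbf n}E\le0$ and its tangential derivatives vanish. Thus $\nabla E=0$. Taylor's formula gives $D^2E(e,e)\ge0$ for all inward directions $e$, and hence for all $e$. The inequality $E_t\le0$ holds because $E\ge0$ at earlier times.

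*Step 3: passage to the limit.* By Lemma 7 and (5), at each contact point

$$fH=u_t+wf'PZ_\lambda,\tag{11}$$

$$Z_t\ge w^2\big(f'Z_{\lambda\lambda}+QZ_\lambda^2\big)-(f-wf')HZ_\lambda+\frac{fH^2}{(n-1)P}.\tag{12}$$

Take the sequence described at the end of Section 2. By (11) and Lemma 5, $H$ converges to a finite limit $H_*$. The inequalities below hold at the limit point.

If $z_*>0$, then $w=1-Z$ there, and Lemma 5(A) gives

$$Z_t\ge A(w)Z_{\lambda\lambda}-w^2f''Z_\lambda^2-(f-wf')H_*Z_\lambda+\frac{fH_*^2}{n-1}\ge A(w)Z_{\lambda\lambda}+B(w)Z_\lambda^2 .$$

The last step minimizes over $H_*$. This contradicts (9).

If $z_*=0$, then (11) and Lemma 5(B) give $a|H_*|\le C_0$. There are two cases.

- If $P_*>N$, drop the last term of (12). The limit gives $Z_t\ge bNZ_\lambda^2-C_0|Z_\lambda|$, contradicting (10).
- If $P_*\le N$, the limit gives
$$Z_t\ge bP_*Z_\lambda^2-aH_*Z_\lambda+\frac{aH_*^2}{(n-1)P_*}\ge P_*\beta Z_\lambda^2\ge\beta Z_\lambda^2,$$
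because $P_*\ge1$ and $\beta\ge0$. This contradicts (9) at $Z=0$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

We first check that $m\le u\le M$. At a spatial minimum of $u$ we have $\nabla u=0$, also on the boundary by the Neumann condition. If $t>0$, then $u$ is smooth near that point, $D^2u\ge0$, and $u_t=f'(0)\Delta u\ge0$. So for $\eta>0$ and $\tau<T$, the minimum of $u+\eta t$ on $X\times[0,\tau]$ is attained at $t=0$. Letting $\eta\to0$ gives $u\ge m$. Since $-u$ is also a solution, $u\le M$.

Fix $\tau\in(0,T)$. Put $k=\sqrt{(1-\sigma)/(B_\sigma\tau)}$, choose $0<v<kB_\sigma$, and let

$$Z(\lambda,t)=k\,(m+vt-\lambda).$$

Since $u\ge m$, on $K$ we have $0\le Z\le kv\tau<1-\sigma$. Therefore

$$Z_t=kv<k^2B_\sigma\le B(1-Z)Z_\lambda^2,$$

which is (9). At $t=0$, the set $K$ consists of the minimum points of $u(\cdot,0)$. There $w=0<1=1-Z$.

Proposition 8 applies. Evaluating at $t=\tau$ and letting $v\uparrow kB_\sigma$, we get

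$$w(\cdot,\tau)\le\sigma+k(u-m)\qquad\text{wherever }k(u-m)<1-\sigma .$$

Here $k=(1-\sigma)/\sqrt{c_\sigma\tau}$. Together with the same bound for $-u$, this proves (2). The invasion time follows from $d\le(M-m)/2$.

For $f(s)=s/(1+s^2)$, a direct calculation gives

$$B(s)=\frac{s^3\,\big(6-(n+1)s^2\big)}{(1+s^2)^3}.$$

For $n\le4$, the function $\log B(e^y)=-3\log(2\cosh y)+\log(6-(n+1)e^{2y})$ is concave on $y\le0$. So the minimum of $B$ on $[\frac12,1]$ is attained at an endpoint:

$$B_{1/2}=\min\Big\{\frac{2(23-n)}{125},\ \frac{5-n}{8}\Big\}.$$

Thus $1/(4c_{1/2})$ equals $125/84<3/2$, $2$ and $4$ for $n=2,3,4$ respectively. ∎

### Proof of Theorem 2(i)

After translating time and adding a constant to $u$, it suffices to show that $0\in\mathcal S(0)$ implies $0\in\mathcal S(\tau)$ for $0<\tau<T$.

By compactness there are $\ell,\delta\in(0,\frac12]$ such that $[-\ell,\ell]\subset J$ and $w(\cdot,0)\le1-\delta$ on $\{|u(\cdot,0)|\le\ell\}$. Since $A(1)=0$ and $B(1)\ge0$, there is $c_0>0$ with

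$$0\le A(1-z)\le c_0z,\qquad B(1-z)\ge-c_0z\qquad(0\le z\le\tfrac12).$$

Take

$$Z(\lambda,t)=\delta e^{-2c_0t}\,(\ell^2e^{-t}-\lambda^2).$$

Where $Z\ge0$ we have $|\lambda|\le\ell$, $Z\le\delta/4$, $|Z_\lambda|\le1$ and $|Z_{\lambda\lambda}|\le1$. Hence

$$Z_t<-2c_0Z\le A(1-Z)Z_{\lambda\lambda}+B(1-Z)Z_\lambda^2.$$

The set $K$ is compact, $Z_\lambda\neq0$ where $Z=0$, and $w<1-Z$ on $K\cap\{t=0\}$. Proposition 8 applies, and $Z(0,\tau)>0$ gives $0\in\mathcal S(\tau)$. ∎

### Proof of Theorem 2(ii)

We may assume $\lambda_0=0$. Keep $c_0$ as above, and choose $\delta_0\in(0,\frac12]$ with $B(1-z)\ge\beta/2$ for $0\le z\le\delta_0$. Set $c=2c_0+2\beta$, $\gamma=\beta/(4c)$, and

$$h(t)=\frac{\delta}{\ell^2+c\delta t},\qquad L(t)=\ell\Big(1+\frac{c\delta t}{\ell^2}\Big)^\gamma,\qquad Z(\lambda,t)=h(t)\,\lambda\,(L(t)-\lambda).$$

Then $h'=-ch^2$ and $L'=\frac\beta4hL$. Since $\gamma<\frac12$, we have $Z\le hL^2/4\le\delta/4$. Moreover $Z_{\lambda\lambda}=-2h$ and $Z_\lambda^2=h^2L^2-4hZ$.

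Where $Z\ge0$, that is, for $0\le\lambda\le L$, it follows that

$$Z_t\le-chZ+\frac\beta4h^2L^2<-chZ+\frac\beta2h^2L^2\le A(1-Z)Z_{\lambda\lambda}+B(1-Z)Z_\lambda^2 .$$

Proposition 8 therefore applies for every $\tau\in(0,T)$ with $L(\tau)\in J$. It gives $(0,L(\tau))\subset\mathcal S(\tau)$.

Now let $\lambda\in J$ with $\ell<\lambda<L(t)$. Choose $\tau\le t$ such that $L(\tau)\in J$ and $L(\tau)>\lambda$. Then $\lambda\in\mathcal S(\tau)\subset\mathcal S(t)$ by (i). Levels in $[-\ell,\ell]$ are covered by (i), and levels below $-\ell$ by considering $-u$. ∎

## 5. Radial solutions

Where a radial solution is smooth and $u_r\ne0$, the function $w=|u_r|$ satisfies

$$w_t=f'(w)\Big(w_{rr}+\frac{n-1}{r}w_r\Big)+f''(w)w_r^2-\frac{(n-1)f(w)}{r^2}.\tag{13}$$

### Proof of Theorem 3

Let $\bar r\in(r_1,r_2)$ and $\tau\in(0,T)$ satisfy $|\bar r^2-r_0^2|\le\kappa\tau$. The initial subcritical region is open. After moving $r_0$ slightly toward $\bar r$ if necessary, we may therefore assume that $k=(\bar r^2-r_0^2)/\tau$ satisfies $|k|<\kappa$. For $0\le t\le\tau$ let

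$$Z(r,t)=\delta\big[\ell^2-(r^2-r_0^2-kt)^2\big].$$

The set $K=\{Z\ge0\}$ does not depend on $\delta>0$. Choose $\ell>0$ so small that $K$ is compact in the space-time annulus and $w<1$ on $K\cap\{t=0\}$.

Next choose $\delta$ so small that $Z<1$, that $w<1-Z$ on $K\cap\{t=0\}$, and that on $K$

$$Z_t<f'(1-Z)\Big(Z_{rr}+\frac{n-1}rZ_r\Big)-f''(1-Z)Z_r^2+\frac{(n-1)f(1-Z)}{r^2}.\tag{14}$$

This is possible because, as $\delta\to0$, the last term tends uniformly to $(n-1)a/r^2$ and all other terms tend uniformly to zero.

On $\{Z=0\}$ we have $Z_r\ne0$ and $|Z_t|=|k||Z_r|/(2r)$. So we can fix $N\ge1$ with

$$Z_t<\min\Big\{\frac{\kappa|Z_r|}{2r},\ bNZ_r^2\Big\}\qquad\text{on }\{Z=0\}.\tag{15}$$

We claim that $w\le1-Z$ wherever $Z>0$. Since $Z(\bar r,\tau)>0$, this proves the theorem.

Otherwise Lemma 6 applies, with radial segments in condition 3. At a contact point we have $w_t\ge\psi_t$, $w_r=\psi_r$ and $w_{rr}\le\psi_{rr}$. By (13) and (5),

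$$Z_t\ge f'\Big(Z_{rr}+\frac{n-1}rZ_r\Big)+QZ_r^2+\frac{(n-1)f}{r^2P}.$$

Pass to the limit using Lemma 5. If $z_*>0$, we contradict (14). If $z_*=0$ and $P_*>N$, we obtain $Z_t\ge bNZ_r^2$, contradicting (15). If $z_*=0$ and $P_*\le N$, we obtain

$$Z_t\ge bP_*Z_r^2+\frac{(n-1)a}{r^2P_*}\ge\frac{2\sqrt{(n-1)ab}}{r}\,|Z_r|=\frac{\kappa|Z_r|}{2r},$$

again contradicting (15). ∎

**Corollary 9 (nonexistence).** *Assume also that $f>0$ on $(0,\infty)$. Let $u$ be a radial classical solution in $r_1<|x|<r_2$ that is initially subcritical at two radii $r_3<r_5$. Let $W_0=\max_{[r_3,r_5]}|u_r(\cdot,0)|>1$. If*

$$\int_1^{W_0}\frac{ds}{f(s)}>\frac{n-1}{\kappa}\log\frac{r_3^2+r_5^2}{2r_3^2},\tag{16}$$

*then $T\le(r_5^2-r_3^2)/(2\kappa)$.*

*Proof.* Suppose $T>T_1:=(r_5^2-r_3^2)/(2\kappa)$. The function $W(t)=\max_{[r_3,r_5]}w(\cdot,t)$ is continuous, and Theorem 3 gives $W(T_1)<1$. Let $t_1<T_1$ be the first time at which $W=1$.

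For $0<t<t_1$, Theorem 3 shows that any maximum point satisfies $r_3^2+\kappa t<r^2<r_5^2$. There $w$ is smooth, $w_r=0$, $w_{rr}\le0$ and $f'(w)<0$. By (13), the lower right Dini derivative of $W$ is at least $-(n-1)f(W)/(r_3^2+\kappa t)$. Hence

$$\int_1^{W(t)}\frac{ds}{f(s)}+\frac{n-1}\kappa\log(r_3^2+\kappa t)$$

is nondecreasing on $[0,t_1]$. Comparing its endpoint values and using $t_1<T_1$ contradicts (16). ∎

For the planar Perona–Malik equation, (16) reads

$$W_0^2e^{W_0^2-1}>\frac{r_3^2+r_5^2}{2r_3^2}.$$

In wide annuli the required slope is thus of order $\sqrt{\log(r_5/r_3)}$. In [3, Theorem 2.3] it is of order $(r_2/r_1)^2$.

## 6. Exact solutions: proof of Theorem 4

Let $\eta=\pm1$ and $R(t)=\sqrt{\rho^2+\eta\kappa t}$. The function $u=R(t)\,U(r/R(t))$ solves (1) if and only if

$$\frac{\eta\kappa}2\,(U-\xi U')=\big(f(U')\big)'+\frac{(n-1)f(U')}{\xi}.\tag{17}$$

**Lemma 10.** *For some $\mu>1$ and each $\eta=\pm1$, equation (17) has a solution $U\in C^3([1/\mu,\mu])$ with*

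$$U'>0,\qquad\eta U''>0,\qquad U'(1)=1,\qquad U(1)=1+\eta\sqrt{\frac{(n-1)a}{4b}}.$$

*Proof.* With $p=U'$, the derivative of (17) is

$$f'(p)p''=-f''(p)p'^2-\frac{\eta\kappa}2\xi p'-\frac{(n-1)f'(p)p'}{\xi}+\frac{(n-1)f(p)}{\xi^2}.\tag{18}$$

Use $s=p-1$ as independent variable and $V(s)=p'$ as unknown. Then (18), with $p(1)=1$, becomes

$$sV'(s)=\mathcal G\big(s,\xi_V(s),V(s)\big),\qquad \xi_V(s)=1+\int_0^s\frac{dy}{V(y)},$$

where, with $f,f',f''$ evaluated at $1+s$,

$$\mathcal G(s,\xi,V)=\frac{s}{f'\,V}\Big[-f''V^2-\frac{\eta\kappa}2\xi V-\frac{(n-1)f'V}{\xi}+\frac{(n-1)f}{\xi^2}\Big].$$

Put $V_0=\eta\kappa/(4b)$, so that $bV_0^2=(n-1)a$. The quotient $s/f'(1+s)$ extends smoothly to $s=0$ with value $-1/b$. So $\mathcal G$ is smooth near $(0,1,V_0)$, and

$$\mathcal G(0,1,V)=-\frac{(V-V_0)^2}{V}.$$

In a fixed neighbourhood of $(0,1,V_0)$ we therefore have

$$|\mathcal G|\le C\big(|s|+|\xi-1|+|V-V_0|^2\big),\qquad|\mathcal G_\xi|\le C,\qquad|\mathcal G_V|\le C\big(|s|+|\xi-1|+|V-V_0|\big).$$

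Consider the continuous functions $V$ on $[-s_0,s_0]$ with $|V(s)-V_0|\le\Lambda|s|$. They form a complete metric space under $\|V-\tilde V\|=\sup_{s\ne0}|V(s)-\tilde V(s)|/|s|$. Define

$$(\mathcal TV)(s)=V_0+\int_0^s\mathcal G\big(y,\xi_V(y),V(y)\big)\,\frac{dy}y.$$

If $s_0$ is small in terms of $\Lambda$, then $|V|\ge|V_0|/2$. Consequently $|\xi_V-1|\le2|s|/|V_0|$ and $|\xi_V-\xi_{\tilde V}|\le Cs^2\|V-\tilde V\|$. The bounds on $\mathcal G$ give

$$\|\mathcal TV-V_0\|\le C_1(1+\Lambda^2s_0),\qquad\|\mathcal TV-\mathcal T\tilde V\|\le C_1(1+\Lambda)s_0\|V-\tilde V\|,$$

with $C_1$ independent of $\Lambda$ and $s_0$. Take $\Lambda=2C_1$, and then $s_0$ small. The map $\mathcal T$ is a contraction of the space into itself, so it has a fixed point $V$.

For $s\ne0$ we have $V'=\mathcal G/s$. As $s\to0$ this tends to $(\mathcal G_s+\mathcal G_\xi/V_0)(0,1,V_0)$, because $\mathcal G$ and $\mathcal G_V$ vanish at $(0,1,V_0)$. Thus $V\in C^1$, and $\xi_V$ is a $C^2$ diffeomorphism onto a neighbourhood of $1$.

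The function $p=1+\xi_V^{-1}$ is a $C^2$ solution of (18) near $\xi=1$, with $p(1)=1$, $p>0$ and $\eta p'>0$. Set

$$U(\xi)=1+\frac{2\eta(n-1)a}{\kappa}+\int_1^\xi p .$$

The two sides of (17) have the same derivative by (18), and both equal $(n-1)a$ at $\xi=1$. So (17) holds, and $U(1)$ has the stated value. ∎

**Proof of (a).** If $r$ and $R(t)$ lie in $[r_1,r_2]$, then $r/R(t)\in[1/\mu,\mu]$. So $u=R\,U(r/R)$ is a $C^3$ solution with $u_r=U'(r/R)>0$. It is subcritical exactly where $\eta(r-R(t))<0$.

For $\eta=1$ a supercritical region persists for all $t<(r_2^2-\rho^2)/\kappa$. Letting $\rho\downarrow r_1$ shows that the invasion time is optimal.

**Proof of (b).** Take $\eta=-1$ and $r_1<\rho=1<r_2\le\mu r_1$. By Lemma 10, $U(1)$ has the same sign as $\beta$.

Choose an open interval $J\ni U(1)$ with $\overline J\subset(U(r_1),U(r_2))$. For small $T$ and $0\le t\le T$ we have $\overline J\subset(u(r_1,t),u(r_2,t))$ and $R(t)U(1)\in J$. Hence (L) holds. Since $u$ is strictly increasing in $r$,

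$$\mathcal S(t)=J\cap\big(R(t)U(1),\infty\big).$$

If $\beta<0$, then $U(1)<0$. As $R$ is strictly decreasing, $\mathcal S(t)$ strictly shrinks.

If $\beta=0$, then $\mathcal S(t)=J\cap(0,\infty)$ for all $t$. Since $U''<0$, there is $c_1>0$ such that, for all small $\ell$, the hypothesis of Theorem 2(ii) holds with $\lambda_0=2\ell$ and $\delta=c_1\ell$. Fix $t>0$ and any $c,\gamma>0$. For small $\ell$ we have $(1+cc_1t/\ell)^\gamma>2$, so the conclusion of Theorem 2(ii) would give $0\in\mathcal S(t)$. This is false. ∎

## 7. Remaining questions

The counterexamples in Theorem 4(b) belong to setting (L). They do not decide whether a universal invasion time exists in setting (N) when $\beta\le0$. The constants $C_n$ in Theorem 1 are not claimed to be optimal. The radial speed is optimal at every radius, but optimality of the total radial invasion time is proved only for $r_2/r_1\le\mu$.
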